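\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.8cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sC}{\mathcal C}
\newcommand{\sO}{\mathcal O}
\newcommand{\sV}{\mathcal V}
\newcommand{\sX}{\mathcal X}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\ov}{\overline}
\newcommand{\et}{\textup{\'et}}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\nr}{\mathrm{nr}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cl}{cl}

\begin{document}
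\title[Torsion zero-cycles in positive characteristic]{Torsion zero-cycles on surfaces over local fields of positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\emph{Abstract.}
We show that over every local field of characteristic $p>0$ there is a smooth projective surface with good reduction whose Chow group of zero-cycles contains $\Q/\Z$. The examples are products of a generic curve with a constant curve, and we compute the prime-to-$p$ torsion in their Albanese kernels. We also show that the group of zero-cycles killed by $p$ can be infinite on an ordinary abelian surface. This has no counterpart over $p$-adic fields.
\end{quote}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Objective of the paper}
Let $X$ be a smooth projective surface over a non-archimedean local field $k$. By the Merkurjev--Suslin theorem, $\CH_0(X)[n]$ is finite for every integer $n$ invertible in $k$ (cf.\ \cite{CTSS}). It is an old question whether the whole torsion subgroup of $\CH_0(X)$ is finite, or at least each of its primary components (cf.\ \cite{CT}).

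For $p$-adic fields, finiteness is known when $H^2(X,\sO_X)=0$ (cf.\ \cite{CTR}). Spiess \cite{Sp} proved it away from $p$ for products of two elliptic curves with good reduction. After Rosenschon--Srinivas \cite{RoS} had found infinite torsion in the Chow group of one-cycles on a fourfold, Asakura--Saito \cite{AS} answered the question negatively. They showed that suitable generic surfaces of degree at least five in $\mathbb P^3$ have infinite $\ell$-primary torsion for $\ell\neq p$. Asakura \cite{As} later gave an example with $\ell=p$.

These counterexamples depend on Hodge theory. To our knowledge, the question has remained open in characteristic $p$ for every $\ell\neq p$. The purpose of this paper is to settle it over every local field of positive characteristic and for every prime. Throughout, $\F$ is a finite field of characteristic $p$, $R=\F[[t]]$ and $k=\F((t))$.

\subsection{Infinite torsion at every prime}
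Let $T(X)$ denote the kernel of the Albanese map on the degree zero part of $\CH_0(X)$. Our main result is the following.

\begin{thm}\label{thm:main}
There exists a smooth, projective, geometrically connected surface $X$ over $k$ with good reduction such that $T(X)$ contains a subgroup isomorphic to $\Q/\Z$. In particular, $\CH_0(X)\{\ell\}$ is infinite for every prime $\ell$.
\end{thm}

To describe the examples, let $\sC$ be a curve over $R$ of genus $g\ge2$, with generic fiber $C$ and closed fiber $C_0$ (see \S\ref{sec:notation} for our conventions). We call $\sC$ a \emph{generic lift} of $C_0$ if the moduli map $\Spec(k)\to M_{g,\F}$ of $C$ is dominant. Every curve of genus at least two over $\F$ has a generic lift (Lemma~\ref{lem:lift}).

\begin{thm}\label{thm:product}
Let $C_0$ and $Z$ be curves over $\F$, with $C_0$ of genus at least two. Let $\sC$ be a generic lift of $C_0$. Set $X=C\times_kZ_k$ and $\Lambda=\Hom_\F(J_{C_0},J_Z)$.
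\begin{enumerate}
\item For every prime $\ell\ne p$, there is an isomorphism
$T(X)\{\ell\}\cong\Lambda\otimes\Q_\ell/\Z_\ell$.
\item If $C_0$ is ordinary, then $T(X)$ is divisible and $\Lambda\otimes\Q/\Z$ is a direct summand of it.
\end{enumerate}
\end{thm}

Combined with a theorem of Krishna--Rathore \cite{KR}, this measures the failure of surjectivity of the $\ell$-adic regulator.

\begin{cor}\label{cor:regulator}
In the setting of Theorem~\ref{thm:product}, the cokernel of
\[
\varprojlim_n\CH^2(X,1)/\ell^n\to H^3_\et(X,\Z_\ell(2))
\]
is isomorphic to $\Lambda\otimes\Z_\ell$ for every prime $\ell\neq p$.
\end{cor}

\subsection{Zero-cycles killed by $p$}
Over a $p$-adic field, $\CH_0(X)[p]$ is finite for every smooth projective surface $X$. In characteristic $p$, this fails even for constant ordinary abelian surfaces.

\begin{thm}\label{thm:p}
Let $E$ and $E'$ be ordinary elliptic curves over $\F$ which are not isogenous over $\ov\F$. Assume that $E(\F)$ has a point of order $p$, and let $X=(E\times E')_k$. Then $T(X)$ is divisible and $T(X)[p]$ is infinite. Consequently, $\CH_0(X)$ contains a direct sum of infinitely many copies of $\Q_p/\Z_p$.
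\end{thm}

Such a pair of elliptic curves exists after a finite extension of any given finite field. Both kinds of infinite torsion also occur on surfaces with trivial Albanese variety.

\begin{cor}\label{cor:regular}
Assume that $p$ is odd.
\begin{enumerate}
\item There is a smooth projective surface $S$ over $k$ with $\Alb_S=0$ such that $\CH_0(S)$ contains $\Q_\ell/\Z_\ell$ for every $\ell\ne p$.
\item If $S$ is the Kummer K3 surface of the abelian surface in Theorem~\ref{thm:p}, then $\CH_0(S)[p]$ is infinite.
\end{enumerate}
\end{cor}

\begin{remk}
The curve $C$ in Theorem~\ref{thm:product} is not defined over a global field. We do not know whether a surface over a global function field can acquire infinite $\ell$-primary torsion, with $\ell\neq p$, over a completion.
\end{remk}

\subsection{Overview of proofs}
Let $\sX=\sC\times_\F Z$, with closed fiber $Y=C_0\times Z$. We work with the localization sequence
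\begin{equation}\label{eqn:loc}
\CH^2(X,1)\xrightarrow{\partial}\Pic(Y)\xrightarrow{\iota_*}\CH_1(\sX)\to\CH_0(X)\to0.
\end{equation}
The idea of obtaining torsion zero-cycles from divisors on $Y$ which are not in the image of $\partial$ comes from \cite{AS}.

In \S\ref{sec:model}, we extract from \eqref{eqn:loc} an exact sequence $\Lambda\to G\to T(X)\to0$ with $G\subset\CH_1(\sX)$, and prove divisibility of $G$. The method is the norm argument of Kahn \cite{Ka} and Raskind--Spiess \cite{RS}, carried out on the model. At the prime $p$, we use norms from purely inseparable extensions.

The main step is the injectivity of $\Lambda\to G$, proved in \S\ref{sec:boundary}. We spread out a higher Chow cycle over a variety which is finite over $\ov M_g\times\mathbb P^r$. The relevant component of its regulator has no residues, because the Jacobian does not acquire a constant isogeny factor along any divisor of $\ov M_g$. Purity of intersection cohomology then forces this component to vanish. This takes the place of the Hodge-theoretic argument of \cite{AS}.

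We deduce Theorems~\ref{thm:main} and~\ref{thm:product} in \S\ref{sec:proofs}. In \S\ref{sec:p}, we prove Theorem~\ref{thm:p} by a weight argument in logarithmic Hodge--Witt cohomology. The corollaries are proved in \S\ref{sec:remaining}.

\subsection{Notation}\label{sec:notation}
Unless stated otherwise, a curve over a base is smooth and projective with geometrically connected fibers. We write $J_D$ for the Jacobian of a curve $D$. The coarse moduli spaces of smooth and of stable curves of genus $g$ are $M_g$ and $\ov M_g$.

For an $\F$-scheme $U$ other than these moduli spaces, $\ov U$ denotes its base change to $\ov\F$. The arithmetic Frobenius of $\F$ is $\phi$, and $\Q_\ell(1)$ has weight $-2$. The absolute Galois group of a field $\kappa$ is $\Gamma_\kappa$. For a finite extension $K/k$, separable or not, $R_K$ is its ring of integers.

For an abelian group $A$, we write $A[n]$ for its $n$-torsion and $A\{\ell\}$ for its $\ell$-primary torsion. For proper $R$-schemes, Chow groups are graded by Krull dimension, and we use the formalism of \cite[\S20.1]{Fu}.

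\section{One-cycles on the model}\label{sec:model}
The goal of this section is to present $T(X)$ as a quotient of a group of one-cycles and to determine the divisibility properties of that group. Here $\sC$ is any curve over $R$ and $Z$ is any curve over $\F$. We set
\[
\sZ=Z_R,\qquad \sX=\sC\times_R\sZ,\qquad X=\sX_k,\qquad Y=\sX_\F,
\]
and denote the projections by $p_1,p_2$.

\subsection{Symbols}
The closed fiber of $\sC_{R_K}$ is an integral principal divisor. Hence $\Pic(\sC_{R_K})=\Pic(C_K)$, and likewise for $\sZ$. A curve over a finite field has a divisor of degree one, and line bundles on $C_0$ lift to $\sC$. We can therefore fix $e_1\in\Pic(\sC)$ and $e_2\in\Pic(\sZ)$ of degree one. In particular, $\Pic^0(C_K)=J_C(K)$ and $\Pic^0(Z_K)=J_Z(K)$.

Let $\pi_K\colon\sX_{R_K}\to\sX$ be the projection. For $a\in\Pic(C_K)$ and $b\in\Pic(Z_K)$, set
\[
\{a,b\}_K=\pi_{K*}\bigl(c_1(p_1^*a)\cap c_1(p_2^*b)\cap[\sX_{R_K}]\bigr)\in\CH_1(\sX).
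\]
This is bilinear. For a finite extension $K'/K$, the projection formula gives
\begin{equation}\label{eqn:proj}
\{N_{K'/K}a',b\}_K=\{a',b\}_{K'},\qquad \{a,N_{K'/K}b'\}_K=\{a,b'\}_{K'}.
\end{equation}
Let $G\subset\CH_1(\sX)$ be the subgroup generated by the symbols $\{a,b\}_K$ with $a\in J_C(K)$ and $b\in J_Z(K)$, for all finite extensions $K/k$.

\begin{lem}\label{lem:kernel}
The group $G$ is the kernel of $(p_{1*},p_{2*})\colon\CH_1(\sX)\to\Pic(\sC)\oplus\Pic(\sZ)$.
\end{lem}
\begin{proof}
We first show that closures of closed points of $X$ generate $\CH_1(\sX)$. Let $\Gamma\subset Y$ be an integral closed subscheme of dimension one. Choose $f$ such that $(t,f)$ is a regular system of parameters of $\sO_{\sX,\Gamma}$, and let $S\subset\sX$ be the integral surface defined by the prime ideal $(f)$. Then $\sO_{S,\Gamma}$ is a discrete valuation ring. Apply the Chinese remainder theorem in the semilocal ring of $S$ at the generic points of $S\cap Y$. It gives a rational function on $S$ which is a uniformizer at $\Gamma$ and a unit at the other generic points. Its divisor is the sum of $\Gamma$ and a horizontal cycle, as required.

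The closure of a closed point of $X$ with residue field $K$ has class $\{x,y\}_K$, where $x\in C(K)$ and $y\in Z(K)$ are its coordinates. Write $x=(x-e_1)+e_1$ and $y=(y-e_2)+e_2$, and use \eqref{eqn:proj}. We find that every $z\in\CH_1(\sX)$ has the form
\[
z=z_0+\{a,e_2\}_k+\{e_1,b\}_k+n\{e_1,e_2\}_k
\]
with $z_0\in G$, $a\in J_C(k)$, $b\in J_Z(k)$ and $n\in\Z$.

For an arbitrary symbol we have $p_{1*}\{u,v\}_K=\deg(v)N_{K/k}u$, and symmetrically for $p_2$. Thus $p_{1*}z=a+ne_1$ and $p_{2*}z=b+ne_2$. These vanish exactly when $n$, $a$ and $b$ are all zero.
\end{proof}

\begin{prop}\label{prop:presentation}
With $\Lambda=\Hom_\F(J_{C_0},J_Z)$, there is an exact sequence
\[
\Lambda\xrightarrow{\iota_*}G\to T(X)\to0.
\]
\end{prop}
\begin{proof}
The group $T(X)$ is the kernel of $(p_{1*},p_{2*})$ on $\CH_0(X)$. By Lemma~\ref{lem:kernel}, its inverse image in $\CH_1(\sX)$ is $G$. So \eqref{eqn:loc} gives an exact sequence $\Pic(Y)\to G\to T(X)\to0$.

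If $\xi\in\Pic(Y)$ lifts to $\tilde\xi\in\Pic(\sX)$, then $\iota_*\xi=c_1(\tilde\xi)\cap[Y]=0$, since $Y$ is a principal divisor. Therefore $\iota_*$ factors through $\Pic(Y)/(p_1^*\Pic(C_0)+p_2^*\Pic(Z))$. The theory of divisorial correspondences identifies this quotient with $\Lambda$, because both curves have divisors of degree one.
\end{proof}

\subsection{Divisibility}
For $A\in\{J_C,J_Z\}$, let $A^1(K)\subset A(K)$ be the kernel of reduction. This is a pro-$p$ group. If $K'/K$ is unramified, the norm maps $A^1(K')\to A^1(K)$ and $A(K')\to A(K)$ are surjective. The first assertion follows from the surjectivity of the trace on the graded pieces of the formal group. The second follows from the first and Lang's theorem.

\begin{prop}\label{prop:divisible}
The group $G$ is $\ell$-divisible for every prime $\ell\ne p$. It is $p$-divisible if $C_0$ is ordinary.
\end{prop}
\begin{proof}
Let $r$ be any prime and let $\{a,b\}_K$ be one of the generators of $G$. Choose an unramified extension $K'/K$ over whose residue field the reduction of $b$ is divisible by $r$. Then $b$ is congruent modulo $rJ_Z(K')$ to some $b'\in J_Z^1(K')$. Writing $a=N_{K'/K}a'$, we get $\{a,b\}_K\equiv\{a',b'\}_{K'}$ modulo $rG$. Now repeat the argument with the two entries interchanged, using the surjectivity of the norm on $J^1_Z$. It follows that $G/r$ is generated by symbols
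\[
\{a,b\}_K\quad\text{with}\quad a\in J_C^1(K),\ b\in J_Z^1(K).
\]
This proves the assertion for $r\ne p$.

Suppose that $r=p$ and $C_0$ is ordinary. Let $K_m=K^{1/p^m}$, which has degree $p^m$ over $K$. The Verschiebung $V$ of the Jacobian of $\sC$ is \'etale. By Hensel's lemma, $a=V(a_1)$ for a point $a_1\in J_C^{(p)}(K)$ which reduces to zero. The point $a_1$ is the image under the relative Frobenius of a point $a_2\in J^1_C(K_1)$. Thus $a=pa_2$ in $J_C(K_1)$. Since $K_1/K$ is purely inseparable of degree $p$, the image of $N_{K_1/K}a_2$ in $J_C(K_1)$ is also $pa_2$. Hence $a=N_{K_1/K}a_2$. Iterating, we see that $a$ is a norm from $K_m$ for every $m$.

Over $\F$, multiplication by $p$ on $J_Z$ factors as a purely inseparable isogeny $J_Z\to B$ followed by an \'etale isogeny $B\to J_Z$. By Hensel's lemma, $b$ lifts to $B(K)$. This lift comes from $J_Z(K_m)$ for some $m$, so $b=pb''$ with $b''\in J_Z(K_m)$. Writing $a=N_{K_m/K}a''$, we obtain
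$\{a,b\}_K=\{a'',b\}_{K_m}=p\{a'',b''\}_{K_m}$.
\end{proof}

\begin{lem}\label{lem:torsionfree}
One has $G\{\ell\}=0$ for every prime $\ell\ne p$.
\end{lem}
\begin{proof}
The group $\CH_1(\sX)[\ell^n]$ is a subquotient of $H^3_\et(\sX,\Z/\ell^n(2))$. This follows from the Merkurjev--Suslin theorem and the Gersten resolutions in equal characteristic \cite{Pa}; see \cite[Thm.~3.12(4) and proof of Lem.~3.11]{KR}. By proper base change, the latter group is $H^3_\et(Y,\Z/\ell^n(2))$.

The order of this group is bounded independently of $n$. Indeed, $H^3_\et(Y,\Z_\ell(2))$ is finite by the Weil conjectures, and $H^4_\et(Y,\Z_\ell(2))$ is a finitely generated $\Z_\ell$-module. So $G\{\ell\}$ is finite. It is divisible by Proposition~\ref{prop:divisible}, hence zero.
\end{proof}

\section{The boundary map for a generic lift}\label{sec:boundary}
In this section, we prove that $\iota_*\colon\Lambda\to G$ is injective when $\sC$ is a generic lift. We fix a prime $\ell\neq p$.

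\subsection{Curves mapping to a constant abelian variety}
Let $\Omega\supset\ov\F$ be an algebraically closed field. For a curve $D$ of genus $h\ge1$ over $\Omega$, let $m(D)$ be the transcendence degree over $\F_p$ of the residue field of its moduli point. For $h=1$, we use the $j$-line as moduli space.

\begin{lem}\label{lem:moduli}
Suppose that there is a non-constant morphism $f\colon D\to B_\Omega$, where $B$ is an abelian variety over $\ov\F$. Then $m(D)=0$ if $h=1$, and $m(D)\le2h-3$ if $h\ge2$.
\end{lem}
\begin{proof}
If $h=1$, then $D$ is isogenous to an abelian subvariety of $B_\Omega$. Such a subvariety is defined over $\ov\F$, so $j(D)\in\ov\F$.

Let $h\ge2$. If $df=0$, then $f$ factors through the relative Frobenius $D\to D^{(p)}$, and $m(D^{(p)})=m(D)$. After finitely many such steps, we may assume that $f^*\omega\ne0$ for some invariant one-form $\omega$ on $B$.

Choose an \'etale chart $S$ of the moduli stack of curves of genus $h$ over $\ov\F$, with universal curve $\mathcal D$, such that $D$ is the fiber at a point $s\in S(\Omega)$. Let $H$ be the scheme of $S$-morphisms from $\mathcal D$ to $B\times S$, and let $x=(s,f)\in H(\Omega)$. Deformation theory gives an exact sequence
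\[
0\to H^0(D,f^*T_B)\to T_xH_\Omega\to\Ker\bigl(H^1(D,T_D)\xrightarrow{df}H^1(D,f^*T_B)\bigr).
\]
The first term has dimension $\dim B$. The map $f^*\omega\colon T_D\to\sO_D$ is non-zero, so it is surjective on $H^1$. It factors through $df$, so the last term has dimension at most $(3h-3)-h$.

An irreducible component $H'$ of $H$ containing the image of $x$ therefore has dimension at most $\dim B+2h-3$. Translation by $B$ acts freely on $H'$ and preserves the fibers of $H'\to S$. Hence the image of $H'$ in $S$ has dimension at most $2h-3$.
\end{proof}

\begin{cor}\label{cor:divisors}
Let $g\ge2$ and let $D$ be a stable curve of genus $g$ over $\Omega$ whose moduli point has codimension at most one in $\ov M_{g,\F}$. Let $A$ be the abelian part of $\Pic^0_D$. Then $\Hom(B_\Omega,A)=0$ for every abelian variety $B$ over $\ov\F$.
\end{cor}
\begin{proof}
The variety $A$ is the product of the Jacobians of the normalized components of $D$. By Poincar\'e reducibility, it suffices to show that none of these components has a non-constant map to $B_\Omega$.

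If $D$ is smooth, then $m(D)\ge3g-4>2g-3$. Otherwise, the moduli point is the generic point of a boundary divisor. The normalized components are then one curve of genus $g-1$, or two curves of genera $i$ and $g-i$ with $0<i<g$, and each has generic moduli. Lemma~\ref{lem:moduli} applies in every case.
\end{proof}

\subsection{A vanishing theorem}
Let $U$ be a smooth, geometrically connected variety over $\F$. Let $\pi\colon C_U\to U$ be a curve of genus $g\ge2$ whose moduli map $U\to M_{g,\F}$ is dominant. Set
\[
W=H^1_\et(\ov Z,\Q_\ell(1))=V_\ell J_Z,\qquad \sV=R^1\pi_*\Q_\ell(1)\otimes W.
\]
Then $\sV$ is a lisse sheaf on $U$, pure of weight $-2$.

\begin{thm}\label{thm:vanishing}
One has $H^1_\et(\ov U,\sV)^{\phi}=0$.
\end{thm}
\begin{proof}
Let $L=\F(U)$. A transcendence basis of $L$ over the function field of $M_{g,\F}$ exhibits $L$ as a finite extension of the function field of $\ov M_{g,\F}\times\mathbb P^r$ for some $r$. This variety is irreducible and projective \cite{DM, Kn}. Let $N$ be its normalization in $L$, and let $n=\dim N$. Every prime divisor of $N$ maps onto a subvariety of codimension at most one in $\ov M_{g,\F}$.

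Restriction to a dense open subset is injective on $H^1$ of a lisse sheaf. We may therefore assume that there is an open immersion $j\colon U\hookrightarrow N$.

\smallskip
\emph{Step 1: local terms.} Let $\Delta$ be a prime divisor of $N$, with inertia group $I$ and function field $\F(\Delta)$. We claim that
\begin{equation}\label{eqn:local}
H^1(I,\sV)^{\Gamma_{\F(\Delta)}}=0.
\end{equation}
Pass to a finite separable extension of the henselization of $L$ at $\Delta$ over which $C_L$ has stable reduction. Let $I'\subset I$ be its inertia group and $\kappa$ its residue field. The field $\kappa$ is finitely generated over $\F$. Restriction to $I'$ is injective on cohomology with $\Q_\ell$-coefficients, and $H^1(I',\sV)=\sV_{I'}(-1)$.

Let $A$ be the abelian part of the reduction of the Jacobian. The monodromy filtration \cite[Exp.~IX]{SGA7} gives an exact sequence of $\Gamma_\kappa$-modules
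\[
0\to V_\ell A\to(V_\ell J_{C_L})_{I'}\to Q\to0,
\]
where $\Gamma_\kappa$ acts on $Q$ through a finite quotient. Tensoring with $W(-1)$ gives
\[
0\to\Hom(V_\ell J_Z,V_\ell A)\to\sV_{I'}(-1)\to Q\otimes H^1_\et(\ov Z,\Q_\ell)\to0.
\]

The last term has no $\Gamma_\kappa$-invariants. Indeed, every open subgroup of $\Gamma_\kappa$ has open image in $\Gamma_\F$, and $H^1_\et(\ov Z,\Q_\ell)$ has weight one. The invariants of the first term are $\Hom_\kappa((J_Z)_\kappa,A)\otimes\Q_\ell$, by the Tate conjecture for homomorphisms of abelian varieties over finitely generated fields of characteristic $p$ (Tate, Zarhin, Mori; see \cite{Ta, Za}). The moduli point of the stable reduction is the image of the generic point of $\Delta$ in $\ov M_{g,\F}$. So this group vanishes by Corollary~\ref{cor:divisors}, and \eqref{eqn:local} follows.

\smallskip
\emph{Step 2: purity.} Let $\mathcal K=j_{!*}(\sV[n])[-n]$. Choose an open subset $U\subset N^o\subset N$ whose complement has codimension at least two, such that
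\begin{itemize}
\item $N^o\setminus U$ is smooth of pure codimension one, and $R^1j_*\sV$ is lisse on it;
\item $\mathcal K|_{N^o}=(j_*\sV)|_{N^o}$.
\end{itemize}
This is possible by Deligne's formula for $j_{!*}$ \cite[Prop.~2.1.11]{BBD}. We have an exact sequence
\[
0\to H^1_\et(\ov{N^o},j_*\sV)\to H^1_\et(\ov U,\sV)\to H^0_\et(\ov{N^o}\setminus\ov U,R^1j_*\sV).
\]
By \eqref{eqn:local}, its last term has no $\phi$-invariants.

Let $i\colon\Sigma\hookrightarrow N$ be the complement of $N^o$. The complex $i^!\mathcal K[n]$ lies in perverse degrees $\ge1$. Since $\dim\Sigma\le n-2$, the complex $i^!\mathcal K$ lies in ordinary degrees $\ge3$. Hence the first term of the sequence is $H^1_\et(\ov N,\mathcal K)$. By the theorems of Gabber \cite[Cor.~5.3.2]{BBD} and Deligne \cite{De}, this group is pure of weight $-1$. It has no $\phi$-invariants either, which proves the theorem.
\end{proof}

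\subsection{Injectivity}
We return to the notation of \S\ref{sec:model}.

\begin{prop}\label{prop:injective}
If $\sC$ is a generic lift, then $\iota_*\colon\Lambda\to G$ is injective.
\end{prop}
\begin{proof}
Let $\xi\in\Pic(Y)$ satisfy $\iota_*\xi=0$. By \eqref{eqn:loc}, we have $\xi=\partial\zeta$ for some $\zeta\in\CH^2(X,1)$. Both $C$ and $\zeta$ are defined over a subfield $L\subset k$ which is finitely generated over $\F$. We spread them out to a curve $\pi\colon C_U\to U$ and a class $\zeta_U\in\CH^2(C_U\times Z,1)$, where $U$ is a smooth model of $L$. The variety $U$ is geometrically connected because $\F$ is algebraically closed in $k$. Its moduli map is dominant because $\sC$ is a generic lift.

Consider the cycle class of $\zeta_U$ in $H^3_\et(\ov{C_U}\times\ov Z,\Q_\ell(2))$ and its K\"unneth component
\[
c\in\bigl(H^2_\et(\ov{C_U},\Q_\ell(1))\otimes W\bigr)^\phi.
\]
We examine $c$ through the Leray filtration for $\pi$. Its image in $H^0_\et(\ov U,R^2\pi_*\Q_\ell(1))\otimes W=W$ is zero, since $W^\phi=0$. Its image in $H^1_\et(\ov U,\sV)$ is then defined, and is zero by Theorem~\ref{thm:vanishing}. Hence $c$ lies in $\pi^*H^2_\et(\ov U,\Q_\ell(1))\otimes W$.

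Let $k^{\nr}=k\otimes_\F\ov\F$. This field has $\ell$-cohomological dimension one. So $c$ restricts to zero in $H^2_\et(C_{k^{\nr}},\Q_\ell(1))\otimes W$.

Up to sign, the cycle class maps intertwine $\partial$ with the residue map
\[
H^3_\et(X_{k^{\nr}},\Q_\ell(2))\to H^2_\et(\ov Y,\Q_\ell(1)).
\]
This is the compatibility of the localization sequences in motivic and \'etale cohomology for the smooth $R$-scheme $\sX$ (cf.\ \cite{Le}, \cite[Thm.~1.2]{Ge}). The residue map respects the K\"unneth decomposition with respect to $\ov Z$. Thus the component of $\cl(\xi)$ in
\[
H^1_\et(\ov{C_0},\Q_\ell)\otimes W=\Hom(V_\ell J_{C_0},V_\ell J_Z)
\]
vanishes. Up to sign, this component is the map on Tate modules induced by the image of $\xi$ in $\Lambda$. That image is therefore zero.
\end{proof}

\section{Torsion in the Albanese kernel}\label{sec:proofs}
We now combine the results of the last two sections and construct the examples.

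\subsection{Proof of Theorem~\ref{thm:product}}
By Propositions~\ref{prop:presentation} and~\ref{prop:injective}, the sequence
\[
0\to\Lambda\to G\to T(X)\to0
\]
is exact. If $G$ is $r$-divisible for a prime $r$, the snake lemma gives an exact sequence
\begin{equation}\label{eqn:torsion}
0\to G\{r\}\to T(X)\{r\}\to\Lambda\otimes\Q_r/\Z_r\to0.
\end{equation}
Part (1) now follows from Proposition~\ref{prop:divisible} and Lemma~\ref{lem:torsionfree}.

If $C_0$ is ordinary, then $G$ is divisible, and so are $T(X)$ and all the groups $G\{r\}$. Hence \eqref{eqn:torsion} splits for every $r$, and $\Lambda\otimes\Q/\Z$ embeds in $T(X)$. Being divisible, it is a direct summand. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{lem}\label{lem:lift}
Every curve $C_0$ over $\F$ of genus $g\ge2$ has a generic lift.
\end{lem}
\begin{proof}
The Hilbert scheme $H$ of tricanonically embedded smooth curves of genus $g$ is smooth and irreducible over $\F$, and it dominates $M_{g,\F}$ \cite{DM}. The curve $C_0$ defines a point $x\in H(\F)$. Choose \'etale coordinates $u_1,\dots,u_s$ on $H$ which vanish at $x$.

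Since $R$ is uncountable, there are elements $f_1,\dots,f_s\in tR$ which are algebraically independent over $\F$. By Hensel's lemma, $x$ lifts to an $R$-point of $H$ with $u_i=f_i$. This point sends $\Spec(k)$ to the generic point of $H$.
\end{proof}

Let $C_0$ be the smooth projective model over $\F$ of
\[
y^p-y=x+\frac1x+\frac1{x-1}.
\]
By the Riemann--Hurwitz and Deuring--Shafarevich formulas, its genus and its $p$-rank both equal $2(p-1)$. So $C_0$ is ordinary of genus at least two. Take a generic lift of $C_0$ and let $Z=C_0$. Then $\Lambda$ is a non-zero free abelian group, since it contains the identity. Theorem~\ref{thm:product}(2) now gives Theorem~\ref{thm:main}. \qed

\section{Zero-cycles killed by $p$}\label{sec:p}
The goal of this section is to prove Theorem~\ref{thm:p}. Let $E$ and $E'$ be as in that theorem. Fix a point $P\in E(\F)$ of order $p$ and a non-zero invariant one-form $\omega'$ on $E'$.

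We use the following facts about smooth varieties over a perfect field of characteristic $p$. In the \'etale topology, $\Z/p^n(r)\cong W_n\Omega^r_{\log}[-r]$ by \cite{GL}. In weight one, its cohomology is the flat cohomology of $\mu_{p^n}$. These cohomology groups have push-forward maps for proper morphisms, which satisfy the projection formula and are compatible with change of $n$ \cite[Chap.~II]{Gr}.

For an abelian variety $A$ over $\F$, we write $T_pA=\varprojlim_nA(\ov\F)[p^n]$. The action of $\phi$ on $T_pA$ is that of the Frobenius endomorphism. Its eigenvalues are thus algebraic numbers all of whose complex absolute values equal $|\F|^{1/2}$.

\subsection{The key lemma}

\begin{lem}\label{lem:key}
Let $U$ be a smooth connected variety over $\F$ and let $b\colon U\to E'$ be a morphism with $b^*\omega'\ne0$. Set $S=E'\times U$, and let $\gamma\in\Pic(S)$ be the graph of $b$ minus the zero section. Then $([P]-[0])\times\gamma\neq0$ in $\CH^2(E\times S)$.
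\end{lem}
\begin{proof}
Suppose that the class vanishes. After extending $\F$ and restricting to a suitable locally closed subvariety, we may assume that $U$ is an affine open subset of a curve $D$ over $\F$, and still $b^*\omega'\neq0$.

Let $\alpha,\alpha'\in\Z_p^\times$ be the eigenvalues of $\phi$ on $T_pE$ and $T_pE'$. All complex absolute values of $\alpha'/\alpha$ equal one. Moreover, $\alpha'/\alpha$ is not a root of unity, for otherwise $E$ and $E'$ would be isogenous over $\ov\F$ by \cite{Ta}.

\smallskip
\emph{Step 1: an eigenvector lifting $\cl(\gamma)$.} Choose a motivic class $\theta\in H^1(E,\Z/p(1))$ whose Bockstein is $[P]-[0]$. By our assumption, the Bockstein of $\theta\times\gamma$ vanishes. So $\theta\times\gamma$ is the reduction of a class $\zeta\in H^3(E\times S,\Z(2))$.

Let $a$ be a generator of $H^1_\et(\ov E,\Z_p)=\Hom(T_pE,\Z_p)$, so that $\phi(a)=\alpha^{-1}a$. With $\rho\colon\ov E\times\ov S\to\ov S$ the projection, set
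\[
x=\rho_*(a\cup\zeta)\in\varprojlim_nH^2_\fl(\ov S,\mu_{p^n}).
\]
Since $\zeta$ is defined over $\F$, we have $\phi(x)=\alpha^{-1}x$. The pairing
\[
H^1_\et(\ov E,\Z/p)\times H^1_\fl(\ov E,\mu_p)\to H^2_\fl(\ov E,\mu_p)=\Z/p
\]
is perfect, so $a\cup\theta$ is a non-zero multiple of the class of a point. By the projection formula, the image of $x$ in $H^2_\fl(\ov S,\mu_p)$ is $u\cl(\gamma)$ for some $u\in\F_p^\times$.

\smallskip
\emph{Step 2: the connected component.} The degree of $x$ on the fibers of $\ov S\to\ov U$ lies in $\Z_p$, on which $\phi$ acts trivially. It is zero because $\alpha\ne1$. The Leray spectral sequence therefore attaches to $x$ an element of $\varprojlim_nH^1_\fl(\ov U,E'[p^n])$. Modulo $p$, this element is a unit multiple of the Kummer class of $b$.

Over $\F$, the group scheme $E'[p^n]$ is the product of its \'etale and connected parts. The Weil pairing identifies the connected part with $\Hom(T_pE',\mu_{p^n})$. Projecting onto it and evaluating at a generator of $T_pE'$, we obtain
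\[
y\in M:=\varprojlim_nH^1_\fl(\ov U,\mu_{p^n}),\qquad\phi(y)=(\alpha'/\alpha)\,y.
\]
Kummer theory gives an exact sequence
\[
0\to T_pJ_D\to M\to\bigoplus_{\ov D\setminus\ov U}\Z_p,
\]
whose outer terms are torsion-free. The eigenvalues of $\phi$ on the right-hand term are roots of unity. Those on $T_pJ_D$ have absolute value $|\F|^{1/2}$. The number $\alpha'/\alpha$ is of neither kind, so $y=0$.

\smallskip
\emph{Step 3: conclusion.} Let $E''$ be the quotient of $E'$ by the \'etale part of $E'[p]$. Multiplication by $p$ induces a purely inseparable isogeny $\nu\colon E''\to E'$ of degree $p$. Up to a unit, the image of $y$ in $H^1_\fl(\ov U,\mu_p)$ is the class of the pull-back of the torsor $\nu$ along $b$. As $y=0$, the map $b$ factors through $\nu$ over $\ov\F$. But $\nu^*\omega'=0$, which contradicts $b^*\omega'\ne0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:p}}
The group $T(X)$ is divisible by Propositions~\ref{prop:presentation} and~\ref{prop:divisible}, applied with $\sC=E_R$ and $Z=E'$. Consider the homomorphisms
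\[
\begin{aligned}
\sigma&\colon E'(k)\to T(X)[p],& b&\mapsto([P]-[0])\times([b]-[0]),\\
\delta&\colon E'(k)\to\Omega^1_{k/\F}=k\,dt,& b&\mapsto b^*\omega'.
\end{aligned}
\]

Suppose that $\sigma(b)=0$. The point $b$ and this rational equivalence are defined over a finitely generated subfield of $k$, and they extend over a smooth model $U$ of that field. By Lemma~\ref{lem:key}, $b^*\omega'=0$ on $U$. Hence $\Ker(\sigma)\subset\Ker(\delta)$.

Let $z$ be a local parameter of $E'$ at the origin. For $m\ge1$ prime to $p$, let $b_m$ be the point of the formal group with $z(b_m)=t^m$. Then $\delta(b_m)$ vanishes to order exactly $m-1$. So $\delta$ has infinite image, and therefore so does $\sigma$.

Finally, $T(X)\{p\}$ is a divisible $p$-primary group with infinitely many elements of order $p$. It is thus a direct sum of infinitely many copies of $\Q_p/\Z_p$. \qed

\section{The remaining proofs}\label{sec:remaining}
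It remains to prove the two corollaries stated in the introduction.

\subsection{Proof of Corollary~\ref{cor:regulator}}
The coefficient sequences in motivic cohomology give an exact sequence
\[
0\to\varprojlim_n\CH^2(X,1)/\ell^n\to\varprojlim_nH^3(X,\Z/\ell^n(2))\to T_\ell\CH_0(X)\to0.
\]
By \cite[Thm.~4.7]{KR}, the middle term maps isomorphically to $H^3_\et(X,\Z_\ell(2))$ for a smooth projective surface over $k$ with good reduction whose closed fiber satisfies the Tate conjecture. This applies here, as $Y$ is a product of curves \cite{Ta}. Since $\Alb_X(k)\{\ell\}$ is finite, we have $T_\ell\CH_0(X)=T_\ell T(X)$. The latter group is $\Lambda\otimes\Z_\ell$ by Theorem~\ref{thm:product}(1). \qed

\subsection{Proof of Corollary~\ref{cor:regular}}
For (1), let $C_0$ be any curve of genus two over $\F$, and let $X$ be as in Theorem~\ref{thm:product} with $Z=C_0$. Let $\tau$ be the product of the two hyperelliptic involutions. For (2), let $X$ be as in Theorem~\ref{thm:p} and let $\tau=-1$. In both cases $\tau$ acts by $-1$ on each of the two Jacobians. So it fixes the symbols which generate $T(X)$.

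Since $p$ is odd, the fixed locus of $\tau$ is finite and \'etale over $k$. Let $\tilde X$ be the blow-up of $X$ along it, and let $f\colon\tilde X\to S$ be the quotient by $\tau$. Then $S$ is smooth and projective. Its first Betti number is zero, so $\Alb_S=0$.

We have $\CH_0(\tilde X)=\CH_0(X)$ and $f^*f_*=1+\tau_*$ on this group, as one checks on zero-cycles supported in the \'etale locus of $f$. Hence the kernel of $f_*\colon T(X)\to\CH_0(S)$ is killed by two. Part (1) follows from Theorem~\ref{thm:product}(1), since a quotient of $\Q_\ell/\Z_\ell$ by a finite subgroup is again isomorphic to $\Q_\ell/\Z_\ell$. Part (2) follows from Theorem~\ref{thm:p}. \qed

\begin{thebibliography}{99}
\bibitem{As} M. Asakura, \emph{Quintic surface over $p$-adic local fields with infinite $p$-primary torsion in the Chow group of $0$-cycles}, in: Regulators, Contemp. Math. \textbf{571}, Amer. Math. Soc., 2012.
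\bibitem{AS} M. Asakura, S. Saito, \emph{Surfaces over a $p$-adic field with infinite torsion in the Chow group of $0$-cycles}, Algebra Number Theory \textbf{1} (2007).
\bibitem{BBD} A. Beilinson, J. Bernstein, P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).
\bibitem{CT} J.-L. Colliot-Th\'el\`ene, \emph{L'arithm\'etique du groupe de Chow des z\'ero-cycles}, J. Th\'eor. Nombres Bordeaux \textbf{7} (1995).
\bibitem{CTR} J.-L. Colliot-Th\'el\`ene, W. Raskind, \emph{Groupe de Chow de codimension deux des vari\'et\'es d\'efinies sur un corps de nombres: un th\'eor\`eme de finitude pour la torsion}, Invent. Math. \textbf{105} (1991).
\bibitem{CTSS} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc, C. Soul\'e, \emph{Torsion dans le groupe de Chow de codimension deux}, Duke Math. J. \textbf{50} (1983).
\bibitem{De} P. Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES \textbf{52} (1980).
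\bibitem{DM} P. Deligne, D. Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES \textbf{36} (1969).
\bibitem{Fu} W. Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.
\bibitem{Ge} T. Geisser, \emph{Motivic cohomology over Dedekind rings}, Math. Z. \textbf{248} (2004).
\bibitem{GL} T. Geisser, M. Levine, \emph{The $K$-theory of fields in characteristic $p$}, Invent. Math. \textbf{139} (2000).
\bibitem{Gr} M. Gros, \emph{Classes de Chern et classes de cycles en cohomologie de Hodge--Witt logarithmique}, M\'em. Soc. Math. France \textbf{21} (1985).
\bibitem{SGA7} A. Grothendieck, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique} (SGA 7 I), Lecture Notes in Math. \textbf{288}, Springer, 1972.
\bibitem{Ka} B. Kahn, \emph{Nullit\'e de certains groupes attach\'es aux vari\'et\'es semi-ab\'eliennes sur un corps fini; application}, C. R. Acad. Sci. Paris \textbf{314} (1992).
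\bibitem{Kn} F. Knudsen, \emph{The projectivity of the moduli space of stable curves. III}, Math. Scand. \textbf{52} (1983).
\bibitem{KR} A. Krishna, J. Rathore, \emph{Unramified cohomology and Brauer--Manin pairing}, arXiv:2609.09127 (2026).
\bibitem{Le} M. Levine, \emph{Techniques of localization in the theory of algebraic cycles}, J. Algebraic Geom. \textbf{10} (2001).
\bibitem{Pa} I. Panin, \emph{The equicharacteristic case of the Gersten conjecture}, Proc. Steklov Inst. Math. \textbf{241} (2003).
\bibitem{RS} W. Raskind, M. Spiess, \emph{Milnor $K$-groups and zero-cycles on products of curves over $p$-adic fields}, Compositio Math. \textbf{121} (2000).
\bibitem{RoS} A. Rosenschon, V. Srinivas, \emph{Algebraic cycles on products of elliptic curves over $p$-adic fields}, Math. Ann. \textbf{339} (2007).
\bibitem{Sp} M. Spiess, \emph{On indecomposable elements of $K_1$ of a product of elliptic curves}, $K$-Theory \textbf{17} (1999).
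\bibitem{Ta} J. Tate, \emph{Endomorphisms of abelian varieties over finite fields}, Invent. Math. \textbf{2} (1966).
\bibitem{Za} Yu. Zarhin, \emph{Abelian varieties over fields of finite characteristic}, Cent. Eur. J. Math. \textbf{12} (2014).
\end{thebibliography}
\end{document}
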